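\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}

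\begin{document}
\title[Twisted Jacquet modules of irreducible representations]{Twisted Jacquet modules associated to arbitrary parabolic subgroups and irreducible representations of $\GL(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of $\GL(n,F)$, let $P=MN$ be a parabolic subgroup, and let $\psi$ be a character of $N$. For $F$ finite, $\pi$ cuspidal and $P$ maximal, the twisted Jacquet module $\pi_{N,\psi}$ was determined by Balasubramanian, Kaipa and Khurana. We remove the hypotheses on $P$ and on $\pi$. For cuspidal $\pi$ and every $(P,\psi)$, the module is an explicit tensor product. For every irreducible $\pi$, we express it through modules induced from such tensor products, give a subtraction-free formula for its dimension, and decide exactly when it is non-zero. The non-vanishing criterion also holds over non-archimedean local fields, and for maximal $P$ it is a packing condition on Young diagrams. Over such fields we also determine $\pi_{N,\psi}$ for supercuspidal $\pi$ of depth zero, and obtain $p$-adic forms of theorems of D.~Prasad and of Gorodetsky and Hazan.
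\end{abstract}

\maketitle

\section{Introduction}

The Whittaker coinvariants of an irreducible representation of $\GL(n)$ have dimension at most one. If the maximal unipotent subgroup is replaced by the unipotent radical of a larger parabolic subgroup, the coinvariants form a representation of the stabilizer of the character, called the twisted Jacquet module. It can be large, and it can be non-zero for representations with no Whittaker model. These modules have been computed for special representations and special parabolic subgroups. Here we treat all irreducible representations of a finite general linear group, all parabolic subgroups, and all characters.

\subsection{Main Problem}
Unless we say otherwise, $F$ is the field with $q$ elements and $F_m$ is its extension of degree $m$. We put $G_n=\GL(n,F)$ and fix a non-trivial additive character $\psi_0$ of $F$. Write $F^n=V=V_1\oplus\dots\oplus V_\ell$ with $n_i=\dim V_i\geq 1$, and let $P=MN$, where
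\[ M=\prod_i\GL(V_i),\qquad N=1+\bigoplus_{i<j}\Hom(V_j,V_i).\]
Every character $\psi$ of $N$ has the form $\psi_A(1+T)=\psi_0(\tr AT)$ for a unique operator $A$ with $AV_i\subset V_{i+1}$ and $AV_\ell=0$. Its stabilizer $M_\psi$ is the centralizer of $A$ in $M$. We put
\[ I_i=AV_{i-1}\subset V_i,\qquad r_i=\dim I_i\qquad(2\le i\le \ell).\]
The twisted Jacquet module $\pi_{N,\psi}$ is the largest quotient of $\pi$ on which $N$ acts by $\psi$. It is a representation of $M_\psi$.

\begin{problem}
For an irreducible representation $\pi$ of $G_n$ and any pair $(P,\psi)$, decide whether $\pi_{N,\psi}\neq0$, and find its dimension and its structure as an $M_\psi$-module.
\end{problem}

\subsection{Some Known Results}
For cuspidal $\pi$, D.~Prasad \cite{Pra} solved the problem when $P$ has two equal blocks and $\psi$ is non-degenerate. Gorodetsky and Hazan \cite{GH} allowed any number of equal blocks. Balasubramanian, Kaipa and Khurana \cite{BKK} solved it for maximal $P$ and every $\psi$, using a recursively defined representation $\Pi_{k,n}$ of a maximal parabolic subgroup. The problem for general $P$, and the question for general $\pi$, are both raised in \cite{BKK}, which is the starting point of this paper.

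For general $\pi$, Zelevinsky \cite{Zel81} computed the dimension when $P$ is a Borel subgroup. For $P$ of type $(n,n)$ and $\psi$ non-degenerate, Harshitha and Venketasubramanian \cite{HV} treated representations induced from maximal parabolic subgroups, over finite and $p$-adic fields. Over local fields, Gomez, Gourevitch and Sahi \cite{GGS} showed that the wave-front set governs the non-vanishing of \emph{generalized} Whittaker models, and Deng \cite{Deng} deduced a criterion in terms of multisegments for the same pair of type $(n,n)$. Ranks of characters of $N$ occurring in $\pi$ are studied by Gurevich and Howe \cite{GuH}. Restrictions to unipotent subgroups are also the subject of recent work of Liu and Prasad \cite{LP}, and we claim no novelty for the bare non-vanishing statement when $\pi$ is cuspidal.

Our dimension formula has a combinatorial relative. Gagnon \cite{Gag} identified the unipotent parts of certain characters induced from unipotent subgroups with vertical-strip LLT polynomials. D'Adderio \cite{DA} proved that these polynomials are $e$-positive in $q-1$, and Alexandersson and Sulzgruber \cite{AS} gave the explicit expansion. Our admissible partitions are modelled on the partitions in that expansion. The proof given here uses none of these results, and its non-vanishing part works over local fields.

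\subsection{Strategy of Proof}
The pair $X=(V,A)$ is a representation of a linear quiver. We call it a \emph{module}, and we call an $A$-stable graded subspace a \emph{submodule}. The twisted Jacquet module of a parabolically induced representation is a sum over submodules of $X$. We obtain the cuspidal character as a limit of a generating function of products $\St\times1$, for which this sum factors over the spaces $V_i$. This replaces the long character computations of \cite{GH,BKK}.

For $0\ne I\subset E$, let $\Pi(E,I)$ be the representation $\Pi_{\dim I,\dim E}$ of \cite{BKK}, viewed as a representation of the stabilizer of $I$ in $\GL(E)$. We compute its whole character in \S\ref{sec:Pi}. Let $\St(E)$ be the Steinberg representation of $\GL(E)$, and let $I^*=A^\top V_2^*\subset V_1^*$.

\begin{mainthm}\label{thmA}
Let $\pi_\theta$ be the cuspidal representation attached to a regular character $\theta$ of $F_n^\times$, and let $\ell\ge2$. If some $r_i$ is zero, then $(\pi_\theta)_{N,\psi}=0$. Otherwise put $r=r_2$ and $d=\gcd(n_1,\dots,n_\ell,r_2,\dots,r_\ell)$, and let $\theta_r$ be any character of $F_r^\times$ that agrees with $\theta$ on $F_d^\times$. Then
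\[ (\pi_\theta)_{N,\psi}\simeq \Pi(V_1^*,I^*)\otimes\Ind_{F_r^\times}^{\GL(I_2)}\theta_r\otimes\Pi(V_2,I_2)\otimes\bigotimes_{i=3}^{\ell}\big(\St(I_i)\otimes\Pi(V_i,I_i)\big).\]
In particular, its dimension is
$\prod_{j=1}^{n_1-1}(q^j-1)\cdot\prod_{i=2}^{\ell}\big(q^{\binom{r_i}{2}}\prod_{j=r_i}^{n_i-1}(q^j-1)\big)$.
\end{mainthm}

The case $\ell=2$ is the main theorem of \cite{BKK}, and the case $I_i=V_i$, $n_1=\dots=n_\ell$ is that of \cite{GH}. The formula makes sense for every non-zero module $X$ and every character $\theta$. It defines a virtual character $\Sigma(X,\theta)$, see \eqref{eq:Sigma}, which is a true character unless $X$ lies in a single degree and $\theta$ is not regular.

\begin{mainthm}\label{thmB}
Let $\pi$ be any irreducible representation of $G_n$, and let $\sum_{\bmu}c_{\bmu}\,\Theta_{\theta_1}\times\dots\times\Theta_{\theta_s}$ be Green's expansion \eqref{eq:Green} of its character, where $\theta_j$ is a character of $F_{m_j}^\times$. Then, as characters of $M_\psi$,
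\[ \pi_{N,\psi}=\sum_{\bmu}c_{\bmu}\sum_{X_\bullet}\Ind_{M_\psi(X_\bullet)}^{M_\psi}\bigotimes_{j=1}^s\Sigma(X_j/X_{j-1},\theta_j).\]
Here $X_\bullet$ runs over the $M_\psi$-orbits of chains of submodules $0=X_0\subset\dots\subset X_s=X$ with $\dim X_j/X_{j-1}=m_j$, and $M_\psi(X_\bullet)$ is the stabilizer.
\end{mainthm}

If $\pi$ is a product of distinct cuspidal representations, there is one term $\bmu$ and the right side is a direct sum of representations. In general the formula has signs, as does Green's formula, which is the case $P=G_n$. So it does not decide non-vanishing. For that we combine the sum over submodules with Bernstein--Zelevinsky derivatives, which works equally well over a non-archimedean local field (a \emph{local field}, for short).

An irreducible $\pi$ determines partitions $\lambda(\rho)$ as follows. For finite $F$, the index $\rho$ runs over cuspidal representations and $\lambda(\rho)$ is Green's parameter, normalized so that one-row partitions give generic representations. For local $F$, write $\pi=Z(\fm)$ in Zelevinsky's classification \cite{Zel80}. Then $\rho$ runs over cuspidal lines, and the column lengths of $\lambda(\rho)$ are the lengths of the segments of $\fm$ on that line. In both cases let $d_\rho$ be the degree of $\rho$, and form the product of Schur functions
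\[ s_\pi=\prod_\rho s_{\lambda(\rho)}(x_1^{d_\rho},x_2^{d_\rho},\dots).\]

Choose a Jordan basis of $A$ consisting of strings $e_{j,a_j}\mapsto\dots\mapsto e_{j,b_j}\mapsto0$ for $1\le j\le h$, with $e_{j,i}\in V_i$. Number the strings in any way such that $b_1\le\dots\le b_h$, and put
\[ C_\psi=\Big\{\,i+\frac{j}{h+1}\;:\;1\le j\le h,\ a_j\le i\le b_j\Big\}\subset\mathbb R.\]
List the blocks of a set partition $\cB=(B_1,\dots,B_s)$ of a finite set $C\subset \mathbb R$ by decreasing maxima. We call $\cB$ \emph{admissible} if
\begin{enumerate}
\item[(i)] consecutive elements of each block differ by at most $1$, and
\item[(ii)] $v-1\in B_i$ and $v\in B_j$ imply $i\le j$.
\end{enumerate}
Its \emph{type} is $(|B_1|,\dots,|B_s|)$, and we write $x^{\cB}=\prod_jx_j^{|B_j|}$.

\begin{mainthm}\label{thmC}
Let $F$ be finite or local, let $\pi$ be irreducible, and let $(P,\psi)$ be arbitrary.
\begin{enumerate}
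\item[\emph{(1)}] $\pi_{N,\psi}\ne0$ if and only if the monomial $x^{\cB}$ occurs in $s_\pi$ for some admissible partition $\cB$ of $C_\psi$.
\item[\emph{(2)}] If $F$ is finite, then, with the positive weights and the exponent $e(\psi)$ of Definition~\ref{def:wt},
\[ \dim\pi_{N,\psi}=q^{-e(\psi)}\sum_{\cB\ \mathrm{admissible}}\wt(\cB)\cdot[x^{\cB}]\,s_\pi .\]
\item[\emph{(3)}] Let $P$ have type $(k,n-k)$ and let $A$ have rank $r$. Delete the first $r$ rows of every $\lambda(\rho)$, and give each remaining box of $\lambda(\rho)$ the weight $d_\rho$. Then $\pi_{N,\psi}\ne0$ if and only if the remaining boxes can be divided into two sets of total weights at most $k-r$ and $n-k-r$.
\end{enumerate}
\end{mainthm}

For local $F$ and $k=r=n/2$, part (3) is Deng's criterion. In general the wave-front set does not decide the question. For example, take $n=4$, $k=2$, $d_\rho=2$ and $\lambda(\rho)=(1,1)$. Then $\pi_{N,\psi}$ is non-zero for $r=0$ and $r=2$, but zero for $r=1$.

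\subsection{Some $p$-adic Results}
A $p$-adic form of Prasad's theorem is asked for in \cite[\S1.4]{BKK}. We obtain one in depth zero. Theorem~\ref{thm:depth0} determines $\pi_{N,\psi}$ for every depth zero supercuspidal $\pi$ and every $(P,\psi)$, and it has the following special case.

\begin{mainthm}\label{thmD}
Let $F$ be local with residue field $\mathbb F_q$. Let $\pi$ be a depth zero supercuspidal representation of $\GL(\ell m,F)$, attached to a character $\theta$ of $\mathbb F_{q^{\ell m}}^\times$ whose restriction $\theta'$ to $\mathbb F_{q^m}^\times$ is regular. Let $P$ have type $(m,\dots,m)$ and let $\psi$ be non-degenerate. Then, as representations of $\GL(m,F)$,
\[ \pi_{N,\psi}\simeq\pi'\otimes\St^{\otimes(\ell-1)},\]
where $\pi'$ is the depth zero supercuspidal representation attached to $\theta'$ with the same central character as $\pi$.
\end{mainthm}

We do not decompose $\pi_{N,\psi}$ into irreducible $M_\psi$-modules. Over a local field, we determine only its non-vanishing when $\pi$ is not a depth zero supercuspidal.

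\subsection{Organization}
Section~\ref{sec:prelim} collects known facts and proves the formula for induced representations. Section~\ref{sec:comb} contains the combinatorics, and \S\ref{sec:Pi} computes the character of $\Pi(E,I)$. Theorems~\ref{thmA} and~\ref{thmB} are proved in \S\ref{sec:structure}, Theorem~\ref{thmC} in \S\ref{sec:nonvanishing}, and Theorem~\ref{thmD} in \S\ref{sec:depth0}.

\section{Preliminaries}\label{sec:prelim}
Representations are complex and smooth, and $\ind$ is compact induction. The following notation is used for finite $F$.
\begin{description}
\item[$(z;q)_t$] the product $\prod_{i=0}^{t-1}(1-zq^i)$.
\item[$f$, $q_f$] a monic irreducible polynomial over $F$, and $q^{\deg f}$.
\item[$\phi(Y)$] the value of a class function $\phi$ on the map induced by $g$ on a $g$-stable subquotient $Y$, when an element $g$ is understood.
\item[$t_f(Y)$] the dimension of $\ker f(g|_Y)$ divided by $\deg f$.
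\item[$f$-primary] having a power of $f$ as characteristic polynomial.
\item[$\phi_1\times\phi_2$] parabolic induction, $g\mapsto\sum_Y\phi_1(Y)\phi_2(V/Y)$, where $Y$ runs over the $g$-stable subspaces of the appropriate dimension.
\end{description}

\subsection{Characters of $G_n$}
Put $\varepsilon(E)=(-1)^{\dim E}\St(E)$. By \cite[Theorem 6.5.9]{Car}, this is zero unless $g$ is semisimple on $E$, in which case
\begin{equation}\label{eq:eps}
\varepsilon(E)=\prod_f(-1)^{t_f(E)}q_f^{\binom{t_f(E)}{2}}.
\end{equation}
For a character $\theta$ of $F_n^\times$, let $\Theta_\theta$ be the class function on $G_n$ which vanishes unless $g$ is $f$-primary for some $f$, and which then equals
\begin{equation}\label{eq:Theta}
\Theta_\theta(g)=(-1)^{n-1}\,\theta(f)\,(q_f;q_f)_{t_f(V)-1},\qquad \theta(f)=\sum_{f(\alpha)=0}\theta(\alpha).
\end{equation}
It is a virtual character, and it is the character of $\pi_\theta$ when $\theta$ is regular. The product $\St\cdot\,\Theta_\theta$ is the character of $\Ind_{F_n^\times}^{G_n}\theta$; see \cite[Lemma 2.8]{BKK}.

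By Green's theorem \cite[Chapter IV]{Mac}, the irreducible characters are indexed by the families $(\lambda(\rho))$ with $\sum d_\rho|\lambda(\rho)|=n$, and they are given by
\begin{equation}\label{eq:Green}
\chi_\pi=\sum_{\bmu}c_{\bmu}\,\Theta_{\theta_1}\times\dots\times\Theta_{\theta_s},\qquad c_{\bmu}=\prod_\rho\frac{\chi^{\lambda(\rho)}(\mu(\rho))}{z_{\mu(\rho)}} .
\end{equation}
Here $\bmu=(\mu(\rho))$ runs over families of partitions with $|\mu(\rho)|=|\lambda(\rho)|$. The symbol $\chi^\lambda(\mu)$ is a character value of the symmetric group, and $z_\mu$ is the order of the centralizer. The list $\theta_1,\dots,\theta_s$ has one entry for each part of each $\mu(\rho)$: a part $m$, with $\rho=\pi_\theta$ of degree $d$, contributes the composite of $\theta$ with the norm from $F_{dm}$ to $F_d$.

\subsection{Derivatives}\label{sec:deriv}
Let $F$ be finite or local. Let $\Mir_n\subset G_n$ be the stabilizer of the last coordinate functional, and let $\pi^{(k)}$ be the $k$-th derivative of $\pi$, a representation of $G_{n-k}$. We use the following facts from \cite[\S\S3--4]{BZ} and \cite[\S13]{Zel81}. We suppress twists by powers of $|\det|$, which are trivial on unipotent groups.
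\begin{enumerate}
\item[(D1)] Let $\rho_k$ be any irreducible cuspidal representation of $G_k$. Its restriction to $\Mir_k$ is $(\Phi^+)^{k-1}(1)$. Hence, for $k\ge2$, its coinvariants for a character of the unipotent radical $F^{k-1}$ of $\Mir_k$ are zero if the character is trivial. Otherwise they are the restriction of $\rho_{k-1}$ to the stabilizer of the character.
\item[(D2)] For any representation $\pi$ of $G_n$, the restriction to $\Mir_n$ has a filtration with quotients
\[ (\Phi^+)^{k-1}\Psi^+(\pi^{(k)})=\ind_{Q_k}^{\Mir_n}(\pi^{(k)}\boxtimes\rho_k),\qquad Q_k=\left(\begin{smallmatrix}G_{n-k}&*\\0&\Mir_k\end{smallmatrix}\right),\quad 1\le k\le n.\]
\item[(D3)] In the Grothendieck group, $(\sigma\times\tau)^{(k)}=\sum_{i+j=k}\sigma^{(i)}\times\tau^{(j)}$.
\end{enumerate}

\subsection{Twisted Jacquet modules of induced representations}
It is useful to allow real gradings, as for the Whittaker pairs of \cite{GGS}. Let $F$ be finite or local. A \emph{module} $X=(V,A)$ is now a space $V=\bigoplus_{u\in\mathbb R}V_u$ with an operator such that $AV_u\subset V_{u+1}$. Put
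\[ U=U(V)=1+\bigoplus_{u<v}\Hom(V_v,V_u),\qquad H=H(V)=1+\bigoplus_{u\le v-1}\Hom(V_v,V_u).\]
Then $H$ is normal in $U$, and $\psi_A(1+T)=\psi_0(\tr AT)$ is a $U$-invariant character of $H$. We write $\tau_X$ for the coinvariants $\tau_{H,\psi_A}$; this functor is exact. For an integer grading we have $H=U=N$.

By the Bruhat decomposition, every $U$-orbit of subspaces of $V$ contains exactly one graded subspace $Y$. We denote its stabilizer by $U_Y$. The next lemma is a standard Mackey computation; compare \cite[\S5]{BZ} and \cite{HV}.

\begin{lemma}\label{lem:Mackey}
Let $\sigma$ and $\tau$ be representations of $U(Y)$ and $U(V/Y)$, and let $\eta=\ind_{U_Y}^U(\sigma\boxtimes\tau)$. If $Y$ is not a submodule, then $\eta_X=0$. If $Y$ is a submodule, then
\[ \eta_X\simeq\ind_{HU_Y}^{U}(\sigma_Y\otimes\tau_{X/Y}).\]
For finite $F$ we have $[U:HU_Y]=q^{a(Y)}$, where $a(Y)=\sum_{0<v-u<1}\dim (V_u/Y_u)\dim Y_v$.
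\end{lemma}

\begin{proof}
Induce in stages through $HU_Y$. Since $U$ normalizes $(H,\psi_A)$, taking coinvariants commutes with the second induction. Therefore
\[ \eta_X\simeq\ind_{HU_Y}^U\big((\sigma\boxtimes\tau)_{H\cap U_Y,\psi_A}\big).\]
The map $H\cap U_Y\to H(Y)\times H(V/Y)$ is onto. Its kernel is $1+\bigoplus_{u\le v-1}\Hom(V_v/Y_v,Y_u)$, which acts trivially on $\sigma\boxtimes\tau$. The character $\psi_A$ is trivial on this kernel exactly when every map $Y_u\to V_{u+1}/Y_{u+1}$ induced by $A$ is zero, that is, when $AY\subset Y$. In that case additivity of the trace shows that $\psi_A$ is the product of the characters attached to $Y$ and to $X/Y$. The index is obtained by counting the entries that lie in $U$ but in neither $H$ nor $U_Y$.
\end{proof}

Now let $F$ be finite and the grading integral; some $V_i$ may be zero. For a class function $\phi$ on $P$ or on $G_n$, put
\[ J_X\phi(g)=\frac1{|N|}\sum_{y\in N}\phi(gy)\overline{\psi(y)}\qquad(g\in M_\psi).\]
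If $\phi$ is the character of $\tau$, then $J_X\phi$ is the character of $\tau_{N,\psi}$.

\begin{corollary}\label{cor:product}
Let $\mathcal S$ be a $P$-stable set of $k$-dimensional subspaces of $V$, and let $\phi_1,\phi_2$ be class functions on $G_k,G_{n-k}$. For $g\in P$ put $\phi(g)=\sum\phi_1(Y)\phi_2(V/Y)$, summed over the $g$-stable $Y\in\mathcal S$. Then for $g\in M_\psi$,
\[ J_X\phi(g)=\sum_Y J_Y\phi_1(g)\,J_{X/Y}\phi_2(g),\]
summed over the $g$-stable submodules $Y\in\mathcal S$.
\end{corollary}

\begin{proof}
By linearity we may assume that $\phi_1,\phi_2$ are the characters of $\sigma,\tau$. Then $\phi$ is the character of $\bigoplus_{Y\in\mathcal S}\sigma(Y)\otimes\tau(V/Y)$. By Lemma~\ref{lem:Mackey} with $H=U$, the coinvariants are the direct sum of the spaces $\sigma_Y\otimes\tau_{X/Y}$ over the submodules $Y\in\mathcal S$. This identification is induced by the inclusions of the summands, so it respects the action of $M_\psi$.
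\end{proof}

We shall apply this to the trivial and Steinberg characters, for which
\begin{equation}\label{eq:basic}
J_X1=\begin{cases}1&\text{if }A=0,\\0&\text{otherwise,}\end{cases}\qquad\qquad J_X\varepsilon(g)=\prod_i\varepsilon(V_i).
\end{equation}
The first formula is clear. For the second, $\St|_P\simeq\Ind_M^P\St_M$ by \cite[Proposition 6.3.3]{Car}. The $\psi$-isotypic vectors of this representation are the vectors $\sum_{y\in N}\overline{\psi(y)}\,y\otimes v$ with $v\in\St_M$, and $M_\psi$ acts on them through its action on $v$.

\section{Some combinatorial results}\label{sec:comb}

\subsection{Sums over invariant subspaces}
\begin{lemma}\label{lem:sums}
Let $g\in\GL(E)$ preserve a subspace $I$. With $Y$ running over $g$-stable subspaces,
\begin{align}
\sum_{Y\cap I=0}\varepsilon(Y)&=\prod_f\big(q_f^{t_f(I)};q_f\big)_{t_f(E)-t_f(I)},\label{eq:sum1}\\
\sum_{Y\supset I}\varepsilon(Y)z^{\dim Y}&=\varepsilon(I)z^{\dim I}\prod_f\big(z^{\deg f}q_f^{t_f(I)};q_f\big)_{t_f(E)-t_f(I)}.\label{eq:sum2}
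\end{align}
\end{lemma}

\begin{proof}
Only semisimple $Y$ contribute. These are the sums $\bigoplus_fY_f$, where $Y_f$ is a subspace of $\ker f(g)$ over the field with $q_f$ elements. So both sides factor over $f$. Fix $f$ and put $Q=q_f$, $t=t_f(E)$, $s=t_f(I)$. The $q$-binomial theorem says that
\[ \sum_j(-x)^jQ^{\binom j2}\qbin{t-s}{j}_Q=(x;Q)_{t-s}.\]
There are $Q^{sj}\qbin{t-s}{j}_Q$ subspaces $Y_f$ of dimension $j$ that meet $I$ trivially. With \eqref{eq:eps}, this gives \eqref{eq:sum1}. Both sides of \eqref{eq:sum2} vanish unless $g$ is semisimple on $I$. In that case there are $\qbin{t-s}{j}_Q$ subspaces $Y_f$ of dimension $s+j$ containing $I\cap\ker f(g)$. Since $\binom{s+j}2=\binom s2+sj+\binom j2$, we get \eqref{eq:sum2}.
\end{proof}

\subsection{Admissible partitions}
\begin{definition}\label{def:wt}
For a non-empty finite set $B\subset\mathbb R$, put
\[ \omega(B)=\prod_{v\in B,\ v\ne\min B}\big(q^{|B\cap(v-1,v)|}-\delta_v\big),\]
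where $\delta_v=0$ if $v-1\in B$, and $\delta_v=1$ otherwise. For an admissible partition put
\[ \wt(\cB)=q^{a(\cB)}\prod_j\omega(B_j),\]
where $a(\cB)$ is the number of pairs $u\in B_i$, $v\in B_j$ with $i<j$ and $0<v-u<1$. Finally, $e(\psi)$ is the number of pairs $u,v\in C_\psi$ with $\lfloor v\rfloor=\lfloor u\rfloor+1$ and $v-u<1$.
\end{definition}

Note that $\omega(B)>0$ exactly when $B$ satisfies condition (i).

We now find the types of admissible partitions when $\ell=2$. Suppose there are $a$ strings $[1]$, $r$ strings $[1,2]$ and $b$ strings $[2]$, so that $n=a+2r+b$. We refer to $\lfloor u\rfloor$ as the \emph{level} of $u$. The numbering is \emph{standard} if the strings occur in the order $[1]$, $[2]$, $[1,2]$. Call a partition $\mu$ of $n$ \emph{$(a,r,b)$-good} if its parts can be divided into three groups $D,L,R$ such that $D$ has at most $r$ parts, $|L|\le a$ and $|R|\le b$. Here $|L|$ denotes the sum of the parts in $L$.

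\begin{lemma}\label{lem:twolevel}
The type of every admissible partition is $(a,r,b)$-good. For the standard numbering, every $(a,r,b)$-good partition is, up to order, the type of an admissible partition.
\end{lemma}

\begin{proof}
We use induction on $n$. Removing the first block of an admissible partition leaves a configuration of the same kind, with parameters $(a',r',b')$ say, and an admissible partition of it.

For the first assertion, we may assume that level $2$ is not empty. Let $D',L',R'$ be the groups for the remaining blocks. If $B_1$ lies in level $2$, then by (ii) it consists of strings $[2]$, and we add its size to $R'$. Otherwise, by (i), $B_1$ contains the lower point of a string $[1,2]$, because the strings $[1]$ are at distance more than $1$ from level $2$. Then
\begin{equation}\label{eq:triple}
a'\le a,\qquad r'\le r-1,\qquad r'+b'\le r+b-1.
\end{equation}
Add $|B_1|$ to $D'$, and move $r-1-r'$ parts from $R'$ to $D'$ (all of them, if there are fewer). What is left of $R'$ has sum at most $b$.

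The second assertion is clear if $r=0$, so let $r\ge1$. Take any non-negative triple satisfying \eqref{eq:triple}. Keep $a'$ strings $[1]$, the $r'$ strings $[1,2]$ just before the last string, and $b'$ other points of level $2$ outside the last string. These form a standard configuration. Their complement contains the last string, and it satisfies (i) and (ii) as a first block. So it suffices to find a part $m$ of $\mu$ and a triple as in \eqref{eq:triple}, with $a'+2r'+b'=n-m$, for which the other parts are $(a',r',b')$-good.

Since $|D|\ge 2r$, the largest part $m$ of $D$ is at least $2$. Let $D'$ consist of the other parts of $D$; there are at most $r-1$ of them. If $|D'|\ge2(r-1)$, take $r'=r-1$. Then
\[ |L|+|R|\le n-m-2r'\le a+b,\]
so we can choose $a'$ between $|L|$ and $a$, and $b'$ between $|R|$ and $b$, with the required sum.

If $|D'|<2(r-1)$, put $r'=\max(0,|D'|-r+1)$ and $\gamma=|D'|-2r'$. Then $0\le\gamma\le r-1-r'$, with equality on the right if $r'>0$. Removing the $r'$ largest parts of $D'$ (all of them, if there are fewer) leaves a sum of at most $\gamma$. Indeed, either $r'$ parts of size at least $2$ were removed, or $r'>0$ and what remains is at most $r-1-r'$ parts equal to $1$. Move the remaining parts to $R$, and take $a'=|L|$ and $b'=|R|+\gamma$.
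\end{proof}

\section{The character of $\Pi(E,I)$}\label{sec:Pi}
Let $P_{k,n}$ be the stabilizer of $F^k$ in $G_n$. Since its unipotent radical is abelian, Clifford theory shows that a representation of $P_{k,n}$, or a class function on it, is determined by its twisted Jacquet modules \cite[Theorem 4.2]{BKK}. In \cite[Definition 4.4]{BKK}, $\Pi_{n,n}$ is the trivial representation. For $0<k<n$, the representation $\Pi_{k,n}$ is the one whose twisted Jacquet module of rank $r$ is zero for $r=0$ and is $\St(I_2)\otimes\Pi_{r,n-k}$ for $r>0$.

For any subspace $I\subset E$ we define a class function on the stabilizer of $I$ by
\begin{equation}\label{eq:Pi}
\begin{aligned}
\Pi(E,I)&=(-1)^{\dim E/I}\sum_{Y\cap I=0}\varepsilon(Y)\\
&=(-1)^{\dim E/I}\prod_f\big(q_f^{t_f(I)};q_f\big)_{t_f(E)-t_f(I)},
\end{aligned}
\end{equation}
where the second equality is \eqref{eq:sum1}. Two consequences will be used repeatedly. First, if $\Pi(E,I)(g)\neq0$, then every eigenvalue of $g$ on $E$ occurs on $I$; in particular $\Pi(E,0)=0$ for $E\ne0$. Second, by \eqref{eq:sum2},
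\begin{equation}\label{eq:StPi}
\sum_{Y\supset I}\varepsilon(Y)=(-1)^{\dim E}\St(I)\,\Pi(E,I).
\end{equation}

\begin{proposition}\label{prop:Pi}
For $0<k\le n$, the function $\Pi(F^n,F^k)$ is the character of $\Pi_{k,n}$.
\end{proposition}

\begin{proof}
We use induction on $n-k$, the case $k=n$ being clear. Let $V=V_1\oplus V_2$ with $V_1=F^k$. Apply Corollary~\ref{cor:product} to the subspaces $Y$ with $Y\cap V_1=0$, taking $\phi_1=\varepsilon$ and $\phi_2=1$. The graded ones are the subspaces of $V_2$, and they are all submodules. The operator $A$ vanishes on $X/Y$ exactly when $I_2\subset Y$. By \eqref{eq:basic} and \eqref{eq:StPi},
\[ J_X\Pi(V,V_1)=(-1)^{n-k}\sum_{I_2\subset Y\subset V_2}\varepsilon(Y)=\St(I_2)\,\Pi(V_2,I_2).\]
This is the recursion that defines $\Pi_{k,n}$.
\end{proof}

Thus the notation agrees with that of the introduction. On elements that are primary on $F^k$, formula \eqref{eq:Pi} is \cite[Theorem 4.10]{BKK}.

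\section{Structure of $\pi_{N,\psi}$}\label{sec:structure}
Let $X$ be a non-zero module with an integer grading, and let $n=\dim V$. After a shift we may assume that $V=V_1\oplus\dots\oplus V_\ell$ with $V_1\ne0$; the other $V_i$ may vanish. Let $\theta$ be any character of $F_n^\times$, and let $d$ be the greatest common divisor of all the $n_i$ and $r_i$. Choose a character $\theta'$ of $F_{n_1}^\times$ that agrees with $\theta$ on $F_d^\times$, and put
\begin{equation}\label{eq:Sigma}
\Sigma(X,\theta)=\Theta_{\theta'}(V_1)\prod_{i=2}^\ell\St(I_i)\,\Pi(V_i,I_i).
\end{equation}

\begin{theorem}\label{thm:Sigma}
We have $J_X\Theta_\theta=\Sigma(X,\theta)$.
\end{theorem}

\begin{proof}
Fix $g\in M_\psi$. Suppose that the right side is non-zero at $g$. Then $g$ is $f$-primary on $V_1$ for some $f$. If it is $f$-primary on $V_{i-1}$, then it is so on the quotient $I_i$, and hence on $V_i$ because $\Pi(V_i,I_i)(g)\ne0$. So the right side vanishes unless $g$ is primary on $V$. The same is true of the left side, since all elements of $gN$ have the same characteristic polynomial.

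Let $g$ be $f$-primary, and put $m=\deg f$ and $Q=q_f$. For $g'\in gN$, let $t(g')$ be the value of $t_f(V)$ at $g'$. Write $\varepsilon_k$ and $1_k$ for the functions $\varepsilon$ and $1$ on $G_k$. Formula \eqref{eq:sum2} with $I=0$ gives
\[ (z^m;Q)_{t(g')}=\sum_kz^k(\varepsilon_k\times1_{n-k})(g').\]
We apply Corollary~\ref{cor:product} and \eqref{eq:basic}. A submodule $Y$ contributes only if $A$ vanishes on $X/Y$, that is, if $I_i\subset Y_i$ for all $i$, where $I_1=0$. Conversely, every graded subspace with this property is a submodule. So the $g$-stable spaces $Y_i$ can be chosen independently, and
\[ \frac1{|N|}\sum_{y\in N}(z^m;Q)_{t(gy)}\overline{\psi(y)}=\prod_{i=1}^\ell\ \sum_{I_i\subset Y_i\subset V_i}\varepsilon(Y_i)z^{\dim Y_i}.\]
The first factor on the right is $(z^m;Q)_{t_f(V_1)}$. Divide both sides by $1-z^m$ and put $z=1$. By \eqref{eq:StPi},
\[ \frac1{|N|}\sum_{y\in N}(Q;Q)_{t(gy)-1}\overline{\psi(y)}=(Q;Q)_{t_f(V_1)-1}\cdot(-1)^{n-n_1}\prod_{i=2}^\ell\St(I_i)\,\Pi(V_i,I_i).\]
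Now multiply by $(-1)^{n-1}\theta(f)$ and use \eqref{eq:Theta}. Since $m$ divides every $n_i$ and $r_i$, the roots of $f$ lie in $F_d$, and so $\theta(f)=\theta'(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If some $r_i=0$, then $\Pi(V_i,I_i)=0$. Otherwise we compare \eqref{eq:Sigma} with the character of the stated tensor product, in which the induced representation contributes $\St(I_2)\Theta_{\theta_r}(I_2)$. Note that $I^*$ is dual to $I_2$. The argument at the start of the last proof, begun at $I_2$, shows that the character of the tensor product vanishes unless $g$ is primary.

Let $g$ be $f$-primary, and put $Q=q_f$, $s=t_f(I_2)$, $t=t_f(V_1)$. Passing to dual spaces preserves the number of Jordan blocks. Hence, by \eqref{eq:Pi},
\begin{align*}
\Pi(V_1^*,I^*)\,\Theta_{\theta_r}(I_2)&=(-1)^{n_1-r}(Q^s;Q)_{t-s}\cdot(-1)^{r-1}\theta(f)(Q;Q)_{s-1}\\
&=\Theta_{\theta'}(V_1).
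\end{align*}
So the two characters agree. The dimension is the value of \eqref{eq:Sigma} at $g=1$.
\end{proof}

This proof does not use the regularity of $\theta$. Hence $\Sigma(X,\theta)$ is a true character (possibly zero) whenever $X$ occupies more than one degree.

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply $J_X$ to \eqref{eq:Green}. By repeated use of Corollary~\ref{cor:product}, and by Theorem~\ref{thm:Sigma},
\[ J_X(\Theta_{\theta_1}\times\dots\times\Theta_{\theta_s})(g)=\sum_{X_\bullet}\prod_j\Sigma(X_j/X_{j-1},\theta_j)(g),\]
summed over the $g$-stable chains of submodules with the prescribed dimensions. The chains in one $M_\psi$-orbit contribute the character induced from the stabilizer.
\end{proof}

\section{Non-vanishing and dimension of $\pi_{N,\psi}$}\label{sec:nonvanishing}
In this section $F$ is finite or local. A finite set $C\subset\mathbb R$ defines a module $F^C$. It has a basis vector $e_u$ of degree $u$ for each $u\in C$, and $Ae_u$ is $e_{u+1}$ if $u+1\in C$ and zero otherwise. We write $H(C)$, $U(C)$ and $\pi_C$ for the corresponding groups and coinvariants.

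We use the following standard fact. A representation of a vector group is non-zero if and only if its coinvariants for some character are non-zero, and for finite $F$ it is the direct sum of these coinvariants.

\begin{lemma}\label{lem:spread}
Let $\pi$ be a representation of $G_n$ and let $C=C_\psi$. Then $\pi_{N,\psi}\ne0$ if and only if $\pi_C\ne0$. For finite $F$, we have $\dim\pi_C=q^{e(\psi)}\dim\pi_{N,\psi}$.
\end{lemma}

\begin{proof}
Identify $V$ with $F^C$ through the Jordan basis. Then $H(C)$ is a normal subgroup of $N$, and its character is the restriction of $\psi$. The quotient $N/H(C)$ is a vector group of dimension $e(\psi)$. Its coordinates correspond to the pairs $e_{j,i}$, $e_{j',i+1}$ with $j'<j$. So the extensions of $\psi|_{H(C)}$ to $N$ are the characters $\psi_{A'}$ with
\[ A'e_{j,i}-Ae_{j,i}\in\langle e_{j',i+1}:j'<j\rangle .\]
It suffices to show that each such $A'$ is conjugate to $A$ under $M$. The vectors $e'_{j,i}=(A')^{i-a_j}e_{j,a_j}$, for $a_j\le i\le b_j$, form a graded basis, because $e'_{j,i}-e_{j,i}\in\langle e_{j',i}:j'<j\rangle$. Moreover $A'e'_{j,b_j}$ lies in the span of the $e_{j',b_j+1}$ with $j'\le j$. There are no such vectors, since $b_{j'}\le b_j$. So $A'$ has the same strings as $A$.
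\end{proof}

\begin{lemma}\label{lem:cusp}
Let $B\subset\mathbb R$ have $k\geq1$ elements, and let $\rho$ be an irreducible cuspidal representation of $\GL(F^B)$. Then $\rho_B\ne0$ if and only if $B$ satisfies condition \emph{(i)}. For finite $F$, we have $\dim\rho_B=\omega(B)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $m=\max B$ and $B'=B\setminus\{m\}$. Let $R\simeq F^{B'}$ be the last column of $U(B)$. It acts on $\rho_B$, and $H(B)=H(B')\ltimes(H(B)\cap R)$. The characters of $R$ that agree with $\psi_A$ on $H(B)\cap R$ are the $\psi_0\circ\xi$ with
\[ \xi\in e_{m-1}^*+\langle e_v^*:v\in B,\ m-1<v<m\rangle,\]
where $e^*_{m-1}$ is omitted if $m-1\notin B$. Each such $\xi$ is fixed by $H(B')$, since the off-diagonal entries of $H(B')$ lie in rows $u<m-1$. By (D1), the coinvariants of $\rho_B$ for $\psi_0\circ\xi$ are zero if $\xi=0$, and are $(\rho_{k-1})_{B'}$ otherwise. A non-zero $\xi$ exists exactly when $B$ meets $[m-1,m)$. For finite $F$, the number of non-zero $\xi$ is $q^{|B\cap(m-1,m)|}-\delta_m$.
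\end{proof}

For a sequence $\mu=(\mu_1,\dots,\mu_s)$ of non-negative integers with sum $n$, write $\pi^{(\mu)}$ for the iterated derivative $\pi^{(\mu_1)\cdots(\mu_s)}$, which is a vector space.

\begin{theorem}\label{thm:recursion}
Let $C\subset\mathbb R$ be finite, and let $\pi$ be any representation of $\GL(F^C)$. Then $\pi_C\ne0$ if and only if $\pi^{(\mu)}\ne0$ for the type $\mu$ of some admissible partition of $C$. For finite $F$,
\[ \dim\pi_C=\sum_{\cB\ \mathrm{admissible}}\wt(\cB)\dim\pi^{(|B_1|,\dots,|B_s|)}.\]
\end{theorem}

\begin{proof}
Let $m=\max C$. The group $U(C)$ lies in the mirabolic subgroup fixing $e_m^*$, so we may use the filtration (D2). The quotient $\Mir_n/Q_k$ is the variety of subspaces of $\ker e_m^*$ that have codimension $k$ in $F^C$. Its $U(C)$-orbits are Schubert cells, represented by the subspaces $Y=F^{C\setminus B}$ with $m\in B$ and $|B|=k$. Thus $\pi|_{U(C)}$ has a filtration with quotients
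\[ \ind_{U_Y}^{U(C)}\big(\pi^{(|B|)}\boxtimes\rho_{|B|}\big),\qquad m\in B\subset C.\]
The subspace $Y$ is a submodule exactly when $v\in B$ and $v-1\in C$ imply $v-1\in B$. By exactness and Lemma~\ref{lem:Mackey}, $\pi_C\neq0$ if and only if both $(\rho_{|B|})_B$ and $(\pi^{(|B|)})_{C\setminus B}$ are non-zero for some such $B$. By Lemma~\ref{lem:cusp}, the first is non-zero exactly when $B$ satisfies (i). For finite $F$ the same lemmas give
\[ \dim\pi_C=\sum_Bq^{a(Y)}\,\omega(B)\,\dim(\pi^{(|B|)})_{C\setminus B},\]
where $a(Y)$ counts the pairs $u\in B$, $v\in C\setminus B$ with $0<v-u<1$.

The admissible partitions of $C$ are precisely those made of such a first block $B$ and an admissible partition of $C\setminus B$. The theorem follows by induction on $|C|$.
\end{proof}

For $\pi$ of finite length, put $w_\pi=\sum_\mu\dim\pi^{(\mu)}\,x^\mu$. By (D3), $w$ is a ring homomorphism on the Grothendieck ring. The finite case of the next result is due to Zelevinsky \cite[\S12]{Zel81}.

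\begin{proposition}\label{prop:w}
Let $\pi$ be irreducible. If $F$ is finite, then $w_\pi=s_\pi$. If $F$ is local, then the same monomials occur in $w_\pi$ and in $s_\pi$.
\end{proposition}

\begin{proof}
Let $F$ be finite. The space $\pi^{(\mu)}$ is the twisted Jacquet module for the Borel subgroup and an operator $A$ with strings of lengths $\mu_j$. So Theorem~\ref{thm:Sigma} shows that $w$ takes $\Theta_\theta$ to the power sum $\sum_jx_j^n$. Now apply $w$ to \eqref{eq:Green}, and use the expansion of Schur functions in power sums.

Let $F$ be local and $\pi=Z(\fm)$. We use the following known results. By \cite[3.5, 7.5, 8.1, 8.6]{Zel80}:
\begin{itemize}
\item for a segment $\Delta$ of length $k$ on a line of degree $d$, the only non-zero derivative of $Z(\Delta)$ of positive order is $Z(\Delta^-)$, of order $d$, so $w_{Z(\Delta)}=e_k(x_1^d,x_2^d,\dots)$;
\item the products $\prod_{\Delta\in\fm}Z(\Delta)$ form a basis of the Grothendieck ring, and $Z(\fm)$ is a constituent of the corresponding product;
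\item the highest derivative of $Z(\fm)$ is obtained by shortening every segment by one;
\item $Z(\fm)$ is the product of its parts on the different cuspidal lines.
\end{itemize}
Moreover, on one line the multiplicities of the $Z(\mathfrak n)$ in these products depend only on the underlying multisegments of integers, and not on the line; see \cite[\S\S7.5--7.6]{BK} and \cite[Theorem 8.6.23]{CG}.

All coefficients of $w$ are non-negative, so it suffices to treat one line. By the independence of the line, and after substituting $x_j^d$ for $x_j$, we may take the line of the trivial character of $G_1$. Let $\lambda$ be the partition attached to $\fm$, and let $\lambda'$ be its transpose. Then $w_\pi\le e_{\lambda'}$ coefficientwise, so the exponent of every monomial of $w_\pi$ is dominated by $\lambda$. Taking highest derivatives shows that $x^\lambda$ occurs.

Let $\bar\pi$ be the space of vectors of $\pi$ fixed by the first congruence subgroup. It is a representation of $\GL(n)$ over the residue field. The functor $\pi\mapsto\bar\pi$ is exact, and it takes $\prod Z(\Delta)$ to a product of trivial representations of the same sizes. By the finite case, $w_{\bar\pi}=w_\pi$ holds for these products, and hence for $Z(\fm)$ by linearity. Also $\bar\pi$ is a sum of unipotent representations. So $w_\pi$ is a non-negative combination of Schur functions $s_\nu$. Each such $\nu$ is dominated by $\lambda$, and $s_\lambda$ must occur because $x^\lambda$ does. Hence $w_\pi$ and $s_\lambda$ have the same monomials.
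\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Parts (1) and (2) follow from Lemma~\ref{lem:spread}, Theorem~\ref{thm:recursion} and Proposition~\ref{prop:w}.

For (3), put $a=k-r$ and $b=n-k-r$. By (1) and Lemma~\ref{lem:twolevel}, $\pi_{N,\psi}\ne0$ if and only if $s_\pi$ contains a monomial $x^\mu$ with $\mu$ an $(a,r,b)$-good partition. The monomials of $s_\pi$ come from families of semistandard tableaux of shapes $\lambda(\rho)$, where $\mu_j$ is the total weight of the boxes containing $j$.

Suppose that such a monomial exists. As $s_\pi$ is symmetric, we may assume that the parts in $D$ are among $\mu_1,\dots,\mu_r$. Every box below row $r$ has an entry greater than $r$. So the groups $L$ and $R$ divide these boxes as required. Conversely, suppose that the boxes below row $r$ can be so divided. Fill row $i$ with the entry $i$ for $i\le r$, and fill all the other boxes with distinct larger entries, increasing along rows and columns. The resulting monomial is good.
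\end{proof}

The criterion reduces to the dominance order for constituents of the principal series.

\begin{corollary}
Let $\nu$ be the Jordan type of $A$, and let $\lambda_\pi=\sum_\rho d_\rho\lambda(\rho)$. If $\pi_{N,\psi}\ne0$, then $\nu\le\lambda_\pi$. If every $d_\rho$ with $\lambda(\rho)\neq\emptyset$ equals $1$, the converse holds.
\end{corollary}

\begin{proof}
The exponents of the monomials of $s_\pi$ are dominated by $\lambda_\pi$. When all $d_\rho=1$, every such monomial occurs, since $s_\pi$ contains $s_{\lambda_\pi}$. The strings form an admissible partition of type $\nu$, which proves the converse.

It remains to show that every admissible type $\mu$, arranged in decreasing order, dominates $\nu$. This is a combinatorial statement, so we may take $F$ finite. For $\tau=1_{\mu'_1}\times1_{\mu'_2}\times\cdots$, the function $w_\tau=e_{\mu'}$ contains $x^\mu$. Hence $\tau_{N,\psi}\ne0$, by Lemma~\ref{lem:spread} and Theorem~\ref{thm:recursion}. By Corollary~\ref{cor:product}, $X$ has a filtration whose quotients are killed by $A$ and have dimensions $\mu'_1,\mu'_2,\dots$. So $\dim\ker A^j\ge\mu'_1+\dots+\mu'_j$ for all $j$, which means that $\nu\le\mu$.
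\end{proof}

\section{Supercuspidal representations of depth zero}\label{sec:depth0}
Let $F$ be local, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\mathbb F_q$. After rescaling $A$, we may assume that $\psi_0$ is trivial on $\varpi\cO$ but not on $\cO$. For a lattice $L$, write $\bar L=L/\varpi L$. The depth zero supercuspidal representations of $G_n$ are
\[ \pi(\theta,c)=\ind_{\varpi^{\mathbb Z}\GL(n,\cO)}^{G_n}\pi_\theta ,\]
where $\theta$ is a regular character of $\mathbb F_{q^n}^\times$ and $\varpi$ acts by $c\in\mathbb C^\times$.

The next lemma shows that the factors in \eqref{eq:Sigma} are the pieces of the $p$-adic Steinberg representation. The contraction argument in its proof is a standard one for posets of subspaces; see \cite[\S1]{Lus}.

\begin{lemma}\label{lem:St}
Let $\Lambda$ be a lattice in an $F$-space $E$ of dimension $m\ge1$. For a lattice $L\supset\Lambda$, let $\Lambda_L$ be the image of $\Lambda$ in $\bar L$. Then, as representations of $\GL(\Lambda)$,
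\[ \St(E)\simeq\bigoplus_{L\supset\Lambda,\ \Lambda_L\ne0}\St(\Lambda_L)\otimes\Pi(\bar L,\Lambda_L),\]
where the group permutes the summands.
\end{lemma}

\begin{proof}
For $0\ne I\subset\bar L$, let $\cT(\bar L,I)$ be the poset of non-zero subspaces of $\bar L$ that do not contain $I$. We claim that it is homotopy equivalent to a wedge of $(m-2)$-spheres. For $m=1$ it is empty. For $m\ge2$, choose a hyperplane $E'$ not containing $I$, and remove the lines not contained in $E'$. The rest of the poset is contracted by $Y\supset Y\cap E'\subset E'$. The link of a removed line $l$ is $\cT(\bar L/l,(I+l)/l)$. The claim follows by induction.

For $g$ preserving $I$, the function $\varepsilon(Y)$ is the M\"obius function of the lattice of $g$-stable subspaces, because $\sum_{Y'\subset Y}\varepsilon(Y')=0$ for $Y\ne0$ by \eqref{eq:sum2}. The Hopf trace formula and \eqref{eq:StPi} therefore give
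\[ (-1)^m\tr\big(g,\widetilde H^{m-2}(\cT(\bar L,I))\big)=-\sum_{Y\not\supset I}\varepsilon(Y)=\sum_{Y\supset I}\varepsilon(Y)=(-1)^m\St(I)\,\Pi(\bar L,I).\]

By Borel and Serre \cite[\S5]{BS}, $\St(E)$ is the compactly supported cohomology in degree $m-1$ of the building of $\mathrm{PGL}(E)$. Each vertex of the building has a unique representative $L\supset\Lambda$ with $\Lambda_L\ne0$. With these representatives, a simplex is a chain
\[ L\subsetneq L^1\subsetneq\dots\subsetneq L^j\subsetneq\varpi^{-1}L .\]
The subspaces $\varpi L^i/\varpi L$ identify the simplices having least vertex $L$ with the chains, possibly empty, in $\cT(\bar L,\Lambda_L)$.

Adding a vertex to a simplex either keeps its least vertex or makes it smaller. So the cochains supported on simplices with $[L:\Lambda]\le q^k$ form a subcomplex. These subcomplexes are $\GL(\Lambda)$-stable, and they exhaust the compactly supported cochains. Each successive quotient is a direct sum of the reduced cochain complexes of the posets $\cT(\bar L,\Lambda_L)$, shifted by one, and so it has cohomology only in degree $m-1$. Hence $\St(E)$ has an increasing filtration with the stated quotients. It splits because $\GL(\Lambda)$ is compact.
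\end{proof}

An $A$-stable graded lattice $L=\bigoplus L_i$ in $V$ has a reduction $\bar L$, which is a module over $\mathbb F_q$. Let $M_{\psi,L}$ be the stabilizer of $L$ in $M_\psi$.

\begin{theorem}\label{thm:depth0}
Let $\pi=\pi(\theta,c)$, and let $(P,\psi)$ be arbitrary.
\begin{enumerate}
\item[\emph{(1)}] With $L$ running over the $M_\psi$-orbits of $A$-stable graded lattices, and with $\varpi$ acting by $c$,
\[ \pi_{N,\psi}\simeq\bigoplus_L\ind_{\varpi^{\mathbb Z}M_{\psi,L}}^{M_\psi}\Sigma(\bar L,\theta).\]
\item[\emph{(2)}] Suppose that $AV_{i-1}=V_i$ for $2\le i\le\ell$, and put $d=\gcd(n_1,\dots,n_\ell)$. Let $\theta'$ be a regular character of $\mathbb F_{q^{n_1}}^\times$ that agrees with $\theta$ on $\mathbb F_{q^d}^\times$. Then
\[ \pi_{N,\psi}\simeq\pi(\theta',c)\otimes\St(V_2)\otimes\dots\otimes\St(V_\ell),\]
where $\pi(\theta',c)$ is viewed as a representation of $\GL(V_1)$.
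\end{enumerate}
\end{theorem}

\begin{proof}
(1) The space of $\pi$ is the direct sum, over homothety classes of lattices $L$, of the representations $\pi_\theta$ of $\GL(\bar L)$. By the Iwasawa decomposition, each $N$-orbit of lattices contains exactly one graded lattice $L$. Its stabilizer $N_L=1+\bigoplus_{i<j}\Hom(L_j,L_i)$ is open in $N$. So the orbit contributes $(\pi_\theta)_{N_L,\psi}$ to $\pi_{N,\psi}$. The subgroup $1+\varpi\bigoplus_{i<j}\Hom(L_j,L_i)$ acts trivially on $\pi_\theta$, and $\psi$ is trivial on it exactly when $AL\subset L$. In that case the contribution is $\Sigma(\bar L,\theta)$, by Theorem~\ref{thm:Sigma}. The group $M_\psi$ permutes these summands, which proves (1).

(2) Here $M_\psi$ is the parabolic subgroup of $\GL(V_1)$ that preserves the kernels of the powers of $A$. It is therefore transitive on lattices in $V_1$. Fix one such lattice $L_1$, and let $S$ be its stabilizer in $M_\psi$. By (1) and \eqref{eq:Sigma},
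\[ \pi_{N,\psi}\simeq\ind_{\varpi^{\mathbb Z}S}^{M_\psi}(\pi_{\theta'}\otimes\Xi),\qquad \Xi=\bigoplus_{L_2,\dots,L_\ell}\ \bigotimes_{i=2}^\ell\St(\bar I_i)\otimes\Pi(\bar L_i,\bar I_i).\]
The sum is over lattices with $L_i\supset AL_{i-1}$ such that the image $\bar I_i$ of $AL_{i-1}$ in $\bar L_i$ is non-zero. Each $AL_{i-1}$ is a lattice in $V_i$.

By Lemma~\ref{lem:St}, the sum over $L_\ell$ is the restriction of $\St(V_\ell)$ to the stabilizer of $(L_1,\dots,L_{\ell-1})$. Since $\St(V_\ell)$ is a representation of the whole group $S$, the projection formula takes it out of the remaining sums. Repeating this for $L_{\ell-1},\dots,L_2$ gives $\Xi\simeq\bigotimes_{i\ge2}\St(V_i)$ as representations of $S$. The scalar $\varpi$ acts trivially on these Steinberg representations, so the projection formula also takes them out of $\ind_{\varpi^{\mathbb Z}S}^{M_\psi}$. What remains is the restriction of $\pi(\theta',c)$ to $M_\psi$.
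\end{proof}

Theorem~\ref{thmD} is the case $n_1=\dots=n_\ell=m$ of part (2).

\end{document}
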